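\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lead}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Generalized fooling sets and the matching polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{rectangle covering number} of a polytope is the least number of
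rectangles that cover the support of its slack matrix. It is the best lower
bound on the size of linear formulations that the zero-nonzero pattern of that
matrix can give. For the perfect matching polytope of $K_n$, Yannakakis (1991)
gave a covering by $O(n^4)$ rectangles, while the known lower bound has been of
the order of the dimension, $n^2$.

We show that the covering number lies between $(1/54-o(1))n^4$ and
$(1/16+o(1))n^4$. The lower bound comes from an explicit generalized fooling
set, whose value we determine asymptotically. Thus, in the generalized sense,
Edmonds' polytope has fooling sets quadratic in its dimension.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{$1$-rectangle} of a matrix $A$ is a product of a set of rows and a set
of columns on which $A$ has no zero. The \emph{rectangle covering number}
$\rc(A)$ is the least number of $1$-rectangles whose union is the support of
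$A$. Let $\Phi$ be a set of nonzero positions, and let $k$ be the largest number
of them in one $1$-rectangle. Then
\begin{equation}\label{eq:gen}
  \rc(A)\ge |\Phi|/k .
\end{equation}
For $k=1$, the set $\Phi$ is a \emph{fooling set}. For arbitrary $k$ it is a
\emph{generalized fooling set} \cite{DHS,FKPT}, and we call $|\Phi|/k$ its
\emph{value}. Dietzfelbinger, Hromkovi\v{c} and Schnitger \cite{DHS} proved that
a fooling set has at most $(\rk A)^2$ elements. Friesen, Hamed, Lee and Theis
\cite{FHLT} constructed matrices which attain this exponent.

One motive for that work was a particular matrix. For even $n$, let $P_n$ be the
convex hull of the perfect matchings of $K_n$; it has dimension $n(n-3)/2$ for
$n\ge4$. A vertex set $U$ \emph{cuts} an edge if it contains exactly one of its
ends, and $\crs(U,F)$ denotes the number of edges of $F$ cut by $U$. By Edmonds'
theorem \cite{Edmonds}, apart from $\binom n2$ rows for the nonnegativity
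constraints, the slack matrix of $P_n$ has the entries
\begin{equation}\label{eq:slack}
  \crs(U,M)-1,\qquad |U|\text{ odd},\quad M\text{ a perfect matching}.
\end{equation}
We write $\rc(P_n)$ for the covering number of the slack matrix. Yannakakis
\cite{Yannakakis} observed that $\rc(P_n)=O(n^4)$, since two cut edges certify
that an entry is nonzero (see also \cite[Lemma~3.1]{FKPT}). Friesen and Theis
\cite{FT} recorded the open question of whether the matching polytope has
fooling sets that outgrow its dimension.

Rothvoss \cite{Rothvoss} has since shown that the nonnegative rank of
\eqref{eq:slack} is exponential, and a recent preprint \cite{OpenAI} does the
same for the positive semidefinite rank. These results use the magnitudes of the
entries and give no lower bound on $\rc(P_n)$. To our knowledge, no bound beyond
$\Omega(n^2)$ has been obtained from the zero-nonzero pattern. Nor is the obvious
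certificate always close to optimal. For the spanning tree polytope it gives
$O(n^3)$ rectangles, but Khoshkhah and Theis \cite{KT} showed that
$O(n^2\log n)$ suffice.

\lead{We prove that Yannakakis' covering has the right order.}

\begin{theorem}\label{thm:main}
As $n\to\infty$ through the even integers,
\[
  \Bigl(\frac1{54}-o(1)\Bigr)n^4\;\le\;\rc(P_n)\;\le\;
  \Bigl(\frac1{16}+o(1)\Bigr)n^4 .
\]
Moreover, the slack matrix of $P_n$ has a generalized fooling set of value
$(1/54+o(1))n^4$.
\end{theorem}

For generalized fooling sets, the question of Friesen and Theis therefore has a
positive answer, with the largest possible exponent. We do not decide it for
ordinary fooling sets.

The proof describes all large $1$-rectangles on the nearly balanced sets $U$. Up
to a negligible error, each of them is explained by polylogarithmically many
matchings of bounded size (Lemma~\ref{lem:structure}). The constant $54$ then
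comes from an extremal problem for bipartite graphs.

Several ingredients are borrowed. Pairs with exactly three cut edges are central
in \cite{Rothvoss}. Our decomposition of a family of matchings is a spread
approximation in the sense of Kupavskii and Zakharov \cite{KZ}; compare also
\cite{GPW}. Replacing a sunflower by its core is Razborov's method
\cite{Razborov}, and Cavalar, G\"o\"os, Riazanov, Sofronova and Sokolov
\cite{CGRSS} used sunflowers of vertex sets to treat matchings against random
cuts. Bounding eigenvalues through a trace and their multiplicities follows
Sarnak and Xue \cite{SX}.

\lead{Outline.}
Section~\ref{sec:remarks} lists consequences of Theorem~\ref{thm:main}, and
Section~\ref{sec:prelim} states the known results we need.
Section~\ref{sec:rect} proves Theorem~\ref{thm:main} with the help of a mixing
theorem for perfect matchings, which is proved in Section~\ref{sec:mix}. We end
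with open questions.

\section{Some Remarks on the Meaning of the Bound}\label{sec:remarks}

\lead{In Polytope Theory,}
the covering number of a polytope is the least $r$ such that its face lattice
embeds, as a poset, into the subsets of an $r$-element set \cite{FKPT}. For
$P_n$, of dimension $d$, this number is thus between $(2/27-o(1))d^2$ and
$(1/4+o(1))d^2$.

\lead{In Combinatorial Optimization,}
the theorem gives the exact reach of the pattern-based lower bounds for
matching, up to a constant factor. For bipartite perfect matching they give
$\Theta(n^2)$ \cite{FKPT}, so the incidences of vertices and facets already
separate the two problems. Restricting to perfect matchings is not essential.

\begin{corollary}
The convex hull of all matchings of $K_n$ has rectangle covering number
$\Theta(n^4)$.
\end{corollary}
\begin{proof}
Up to a factor $1/2$, its slack matrix contains the matrix \eqref{eq:slack} for
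$2\lfloor n/2\rfloor$ vertices. This gives the lower bound. An odd-set
inequality has positive slack exactly when at least two vertices of $U$ are not
matched within $U$. Naming two such vertices, and for each its partner or the
fact that it has none, gives $O(n^4)$ rectangles. There are only $O(n^2)$ other
inequalities.
\end{proof}

\lead{In Communication Complexity,}
Alice holds an odd set, Bob holds a perfect matching, and they want to verify
that more than one edge is cut. The nondeterministic complexity of this task is
$4\log_2 n+O(1)$.

\lead{In Matrix Theory,}
$\rc(A)$ is the least nonnegative rank of a nonnegative matrix with the same
zeros as $A$. For the matching pattern this minimum is quadratic in the rank of
the slack matrix.

\section{Preliminaries}\label{sec:prelim}

Let $\cP_N$ be the set of perfect matchings on $N$ vertices, and let
$\Omega_{N,s}$ be the set of $s$-element vertex sets. Both carry the uniform
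probability measure, to which densities, inner products and norms refer. We
identify a set with its indicator vector $x$ and put $x_S:=\prod_{i\in S}x_i$.
The vertex set of a matching $F$ is $V(F)$. A given matching with $j$ edges lies
in a random member of $\cP_N$ with probability
\[
  \pi_j:=\frac1{(N-1)(N-3)\cdots(N-2j+1)} .
\]
Logarithms are natural from now on. We always have $s=N/2+O(1)$ and $N$ large.
Hence $|\Omega_{N,s}|\ge 2^N/N$, so that
\begin{equation}\label{eq:cube}
  \Pr_{\Omega_{N,s}}[E]\le N\Pr_{\{0,1\}^N}[E]\qquad\text{for every event }E .
\end{equation}
Also, any given pattern on $w\le(\log N)^{O(1)}$ vertices has probability
$(1+o(1))2^{-w}$ in $\Omega_{N,s}$.

\lead{Harmonic polynomials} (see \cite{Filmus,FM}).
The space $L^2(\Omega_{N,s})$ is an orthogonal sum of pairwise non-isomorphic,
absolutely irreducible representations $V_d$ of the symmetric group, where
$0\le d\le\min(s,N-s)$ and $\dim V_d=\binom Nd-\binom N{d-1}$. The members of
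$V_d$ are the functions $\sum_{|S|=d}c_Sx_S$ with
\begin{equation}\label{eq:harm}
  \sum_{S\supseteq W}c_S=0\qquad\text{whenever }|W|<d .
\end{equation}

\lead{Bonami's inequality} \cite[Theorem~9.21]{ODonnell}.
For uniform $z\in\{\pm1\}^N$, real coefficients $c_S$, and $q\ge2$,
\begin{equation}\label{eq:bonami}
  \EE\Bigl|\sum_{|S|=d}c_Sz_S\Bigr|^q\le(q-1)^{dq/2}\,|c|^q,
  \qquad\text{where }|c|^2:=\sum_S c_S^2 .
\end{equation}

\lead{Concentration} \cite[Theorem~2.19]{Wormald}.
Suppose that $X\colon\cP_N\to\mathbb R$ changes by at most $L$ when two edges
are replaced by two other edges on the same four vertices. Then, for $\lambda>0$,
\begin{equation}\label{eq:conc}
  \Pr\bigl[|X-\EE X|\ge\lambda\bigr]\le2\exp\bigl(-\lambda^2/(NL^2)\bigr).
\end{equation}

\lead{Sunflowers} \cite{ER}.
Among more than $w!\,(p-1)^w$ distinct sets of size $w$, there are $p$ whose
pairwise intersections all equal one set, the \emph{core}.

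\section{Large Rectangles: Few Witnesses from Sunflowers}\label{sec:rect}

Let $n$ be even and large. Fix an odd $t$ with $|t-n/2|\le1$, and put
$\Omega:=\Omega_{n,t}$. Our generalized fooling set is
\[
  \Phi:=\{(U,M)\in\Omega\times\cP_n:\crs(U,M)=3\}.
\]
Let $\mu$ be the uniform probability measure on $\Phi$. By symmetry, both of its
marginals are uniform. In this section a $1$-rectangle is a set
$\cU\times\cM\subseteq\Omega\times\cP_n$ containing no pair with $\crs(U,M)=1$.

\begin{theorem}\label{thm:rect}
The maximum of $\mu(R)$ over all $1$-rectangles $R$ is $(54+o(1))\,n^{-4}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound and the value of $\Phi$ follow from Theorem~\ref{thm:rect} and
\eqref{eq:gen}. For the upper bound, split the edges of $K_n$ into two classes
of nearly equal size. For two edges $e,f$ in the same class, take the odd sets
cutting both and the perfect matchings containing both. This is a
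$1$-rectangle. A nonzero entry of \eqref{eq:slack} has at least three cut edges,
and two of them lie in the same class. So these $(1/16+o(1))n^4$ rectangles,
together with one for each nonnegativity row, form a covering.
\end{proof}

\lead{The main step towards Theorem~\ref{thm:rect} is a description of large
rectangles.}
For a $1$-rectangle $\cU\times\cM$ and a matching $F$, let
\[
  \err(F):=\Pr_{U\in\Omega}\bigl[U\in\cU\text{ and }\crs(U,F)\le1\bigr].
\]
Put $K:=1000$. All implied constants are absolute.

\begin{lemma}\label{lem:structure}
Let $\cU\times\cM$ be a $1$-rectangle in which $\cU$ has density at least
$n^{-5}$. There is a family $\cF$ of at most $(\log n)^{O(1)}$ matchings, each
with at least $2$ and at most $K$ edges, such that
\begin{enumerate}
\item[(a)] $\err(F)\le n^{-6}$ for every $F\in\cF$, and
\item[(b)] the members of $\cM$ that contain no $F\in\cF$ have density at most
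  $n^{-5}$ in $\cP_n$.
\end{enumerate}
\end{lemma}

We postpone its proof. For a graph $H$, let $e(H)$ be its number of edges,
$\nu(H)$ its number of unordered pairs of disjoint edges, and $r(H)$ the number
of edges in a spanning forest.

\begin{lemma}\label{lem:graph}
Every bipartite graph $H$ satisfies $e(H)\le\frac12\,2^{r(H)}$ and
$\nu(H)\le\frac9{16}\,2^{r(H)}$.
\end{lemma}
\begin{proof}
We may assume that $H$ has an edge and no isolated vertex. For all integers
$a\ge1$ we have $a2^{-a}\le\frac12$ and $\binom a2 2^{-a}\le\frac38$. If $H$ is
connected, with sides of sizes $a$ and $b$, then $r=a+b-1$, $e\le ab$ and
$\nu\le2\binom a2\binom b2$. Both claims follow.

Otherwise $H$ is a disjoint union of two graphs with parameters
$e_i,\nu_i,r_i$, where $r_1,r_2\ge1$. By induction,
$e2^{-r}\le\frac12(2^{-r_1}+2^{-r_2})\le\frac12$. Also,
$\nu=\nu_1+\nu_2+e_1e_2$ gives
\[
  \nu2^{-r}\le(\nu_12^{-r_1})2^{-r_2}+(\nu_22^{-r_2})2^{-r_1}+\tfrac14 .
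\]
If $r_1,r_2\ge2$, each of the first two terms is at most $\frac9{64}$. If some
$r_i=1$, then $\nu_i=0$ and the other term is at most $\frac9{32}$. In both
cases the sum is at most $\frac{17}{32}<\frac9{16}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
We first estimate, for fixed $U\in\Omega$, the probability under $\mu$ that $M$
contains a given matching $F$ with at most $K$ edges. Suppose that $F$ has $a$
cut edges and $b$ uncut edges. Under the permutations that preserve $U$, the
orbit of $F$ has size $\Theta(n^{2a+2b})$. A perfect matching with three cut
edges contains $O(n^b)$ members of this orbit. Hence
\begin{equation}\label{eq:orbit}
  \mu(F\subseteq M\mid U)=O(n^{-2a-b}).
\end{equation}
For $a=2$ and $b=0$, the same count gives
\begin{equation}\label{eq:96}
  \mu(F\subseteq M\mid U)=\frac{3}{2\binom t2\binom{n-t}2}=(96+o(1))\,n^{-4}.
\end{equation}

\emph{Upper bound.}
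Let $R=\cU\times\cM$ be a $1$-rectangle, and let $\alpha$ be the density of
$\cU$. As $\mu(R)\le\alpha$, we may assume $\alpha\ge n^{-5}$. With $\cF$ from
Lemma~\ref{lem:structure},
\[
  \mu(R)\le n^{-5}+\sum_{F\in\cF}
  \Bigl(\err(F)+\mu\bigl(U\in\cU,\ \crs(U,F)\ge2,\ F\subseteq M\bigr)\Bigr).
\]
By \eqref{eq:orbit}, each $F$ with at least three edges contributes $O(n^{-5})$.
Let $H$ be the union of the two-edge members of $\cF$. By \eqref{eq:96},
\begin{equation}\label{eq:almost}
  \mu(R)\le(96+o(1))\,\alpha\,\nu(H)\,n^{-4}+o(n^{-4}).
\end{equation}
Each edge of $H$ is cut by all but a fraction $n^{-6}/\alpha\le1/n$ of $\cU$,
and $H$ has at most $(\log n)^{O(1)}$ edges. So a fraction $1-o(1)$ of $\cU$
cuts all edges of $H$. In particular, $H$ is bipartite. A random $U\in\Omega$
cuts all edges of $H$ with probability $(1+o(1))2^{-r(H)}$, and therefore
$\alpha\le(1+o(1))2^{-r(H)}$. Lemma~\ref{lem:graph} now gives
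$\alpha\,\nu(H)\le\frac9{16}+o(1)$, and \eqref{eq:almost} becomes
$\mu(R)\le(54+o(1))n^{-4}$.

\emph{Lower bound.}
Fix disjoint vertex sets $B,B'$ of size three. Let $\cU$ consist of the sets
whose intersection with $B\cup B'$ is $B$ or $B'$. Let $\cM$ consist of the
perfect matchings with at least two edges between $B$ and $B'$. This is a
$1$-rectangle, and $\cU$ has density $\frac1{32}+o(1)$. There are $18$ pairs of
disjoint edges between $B$ and $B'$. Given $U\in\cU$, the probability that $M$
contains more than one of these pairs is $O(n^{-6})$ by \eqref{eq:orbit}. So
the measure is $(18\cdot96/32+o(1))n^{-4}=(54+o(1))n^{-4}$.
\end{proof}

\lead{It remains to prove Lemma~\ref{lem:structure}.}
We first find suitable matchings without bounding their number. This is the only
place where Theorem~\ref{thm:mix} of the next section is used.

\begin{lemma}\label{lem:kernels}
Let $\cU\times\cM$ be a $1$-rectangle. Apart from a set of density at most
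$n^{-5}$ in $\cP_n$, every $M\in\cM$ contains a matching $F$ with $|F|\le K$ and
$\err(F)\le n^{-7}$.
\end{lemma}
\begin{proof}
Let $\cR$ be the set of those $M\in\cM$ that contain no such $F$, and suppose
that its density exceeds $n^{-5}$. For a matching $F$, let $\rho(F)$ be the
density of $\cR$ among the perfect matchings containing $F$. Choose $F$ to
maximize $\rho(F)\,n^{-|F|/200}$. Comparison with the empty matching gives
\[
  1\ge\rho(F)\ge n^{-5+|F|/200},
\]
so $|F|\le K$. Put $N:=n-2|F|$ and $\cN:=\{M\setminus F:F\subseteq M\in\cR\}$.
This is a family of perfect matchings on $N$ vertices, of density
$\rho(F)\ge N^{-6}$. Let $T$ be a matching on these vertices with $j\le25$
edges. By the choice of $F$, the fraction of $\cN$ containing $T$ is
\[
  \pi_j\,\rho(F\cup T)/\rho(F)\le n^{j/200}\pi_j\le N^{1/4}\pi_j .
\]
So $\cN$ satisfies the hypotheses of Theorem~\ref{thm:mix}.

Fix $\sigma\subseteq V(F)$ with $\crs(\sigma,F)\le1$. Put $s:=t-|\sigma|$ and
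$k:=1-\crs(\sigma,F)$. Then $|s-N/2|\le K+1$. Also $s\equiv k\pmod2$, since $t$
is odd and $|\sigma|\equiv\crs(\sigma,F)\pmod 2$. Suppose that $U\in\cU$ has
$U\cap V(F)=\sigma$. Then no $M'\in\cN$ satisfies
$\crs(U\setminus\sigma,M')=k$, because that would give $\crs(U,F\cup M')=1$. By
Theorem~\ref{thm:mix}, at most a fraction $N^{-16}$ of the sets $U\in\Omega$
with $U\cap V(F)=\sigma$ belong to $\cU$.

Averaging over $\sigma$ yields $\err(F)\le N^{-16}\le n^{-7}$. But some member
of $\cR$ contains $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Put $\eta_j:=n^{-6-j/K}$. Call a matching $F$ a \emph{witness} if $|F|\le K$ and
$\err(F)\le\eta_{|F|}$. Let $\cF$ be the family of inclusion-minimal witnesses.
Then (a) is immediate. The matchings provided by Lemma~\ref{lem:kernels} are
witnesses, which gives (b). If $|F|\le1$, then $\err(F)$ is the density of
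$\cU$, so $F$ is not a witness.

To bound $|\cF|$, put $p:=\lceil\log^2n\rceil$ and $C:=(2K)!$. A set of at most
$2K$ vertices carries at most $C$ matchings. Suppose that, for some $j$, more
than $C^2(Cp)^{2K}$ members of $\cF$ have $j$ edges. Then $Cp$ of them have
distinct vertex sets that form a sunflower, with core $W$, say. Among these we
find $F_1,\dots,F_p$ with the same set $F_0$ of edges inside $W$. Since
$W\ne V(F_i)$, the matching $F_0$ is a proper subset of each $F_i$.

Every edge of $F_i\setminus F_0$ has an end in $V(F_i)\setminus W$, and these
$p$ vertex sets are disjoint. Let $U$ be uniform in $\{0,1\}^n$, and condition
on $U\cap W$. The events ``$U$ cuts no edge of $F_i\setminus F_0$'' are then
independent, and each has probability at least $2^{-K}$. When the $i$th event
occurs, $\crs(U,F_i)=\crs(U,F_0)$. Using \eqref{eq:cube}, we obtain for large $n$
\[
  \err(F_0)\le\sum_{i=1}^p\err(F_i)+n(1-2^{-K})^p
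  \le(p+1)\eta_j\le\eta_{j-1}\le\eta_{|F_0|}.
\]
So $F_0$ is a witness, contrary to the minimality of $F_1$. Hence
$|\cF|\le KC^2(Cp)^{2K}=(\log n)^{O(1)}$.
\end{proof}

\section{Spread Families: Prescribed Crossings from Harmonic Polynomials}
\label{sec:mix}

A fixed perfect matching has at most one cut edge for only an exponentially
small fraction of the balanced vertex sets. We show that a dense, well-spread
family of matchings nevertheless reaches almost all of these sets.

\begin{theorem}\label{thm:mix}
Let $N$ be even and sufficiently large, let $|s-N/2|\le1001$, and let
$k\in\{0,1\}$ have the parity of $s$. Suppose that $\cN\subseteq\cP_N$ has
density $\beta\ge N^{-6}$, and that
\begin{equation}\label{eq:spread}
  \Pr_{M\in\cN}[T\subseteq M]\le N^{1/4}\pi_{|T|}
  \qquad\text{for every matching $T$ with $|T|\le25$.}
\end{equation}
Then, for all but a fraction $N^{-16}$ of the sets $U\in\Omega_{N,s}$, there is
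an $M\in\cN$ with $\crs(U,M)=k$.
\end{theorem}

\lead{We begin with an averaging operator.}
Let $(U,M)$ be uniform among the pairs in $\Omega_{N,s}\times\cP_N$ with
$\crs(U,M)=k$. Both marginals are uniform. Define
$A\colon L^2(\cP_N)\to L^2(\Omega_{N,s})$ and its adjoint by
\[
  (Ag)(U):=\EE[g(M)\mid U],\qquad (A^*h)(M)=\EE[h(U)\mid M].
\]
Put $\psi:=A(\mathbf 1_{\cN}/\beta)$. We must show that $\psi(U)>0$ for almost
all $U$. Let $\psi_d$ be the component of $\psi$ in $V_d$. Then $\psi_0=1$.

\lead{High degrees are controlled by the density alone.}

\begin{lemma}\label{lem:high}
We have $\bigl\|\sum_{d>50}\psi_d\bigr\|^2=O(N^{-17})$.
\end{lemma}
\begin{proof}
The operator $AA^*$ commutes with the symmetric group, so it acts on $V_d$ as a
scalar $\theta_d\ge0$. Every $M$ has exactly $m:=N^k\binom ab$ sets $U$ with
$\crs(U,M)=k$, where $a:=N/2-k$ and $b:=(s-k)/2$. Let $m(M,M')$ be the number of
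such sets common to $M$ and $M'$. Then
$(A^*Ag)(M)=\EE_{M'}[\kappa(M,M')g(M')]$, with
\[
  \kappa(M,M')=\binom Ns\frac{m(M,M')}{m^2}.
\]

Let $\ell$ be the number of components of $M\cup M'$. Once the cut edges of $M$
and $M'$ are chosen, there are at most two choices for $U$ on each component.
Thus $m(M,M')\le N^{2k}2^\ell$. Vandermonde's identity and log-concavity give
$\binom{2a}{2b}\le(a+1)\binom ab^2$, and $\binom Ns\le5\binom{2a}{2b}$ for large
$N$. Therefore $\kappa\le5N2^\ell$.

Fix $M$ and expose a random $M'$ one edge at a time. When $2i$ vertices are
still unmatched, exactly one of the $2i-1$ possible partners of the next vertex
completes a component. Hence
\[
  \EE\,4^\ell=\prod_{i=1}^{N/2}\frac{2i+2}{2i-1}
  \le\prod_{i=1}^{N/2}\frac{2i+3}{2i-1}=\frac{(N+1)(N+3)}3\le N^2 .
\]
It follows that
\[
  \sum_d\theta_d^2\dim V_d=\tr\bigl((A^*A)^2\bigr)
  =\EE_{M,M'}\,\kappa(M,M')^2\le25N^4 .
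\]
For $51\le d\le N/2$ we have $\dim V_d\ge\binom N{51}/(N+1)$, and so
$\theta_d=O(N^{-23})$. The squared norm in question is at most
$\max_{d>50}\theta_d\cdot\|\mathbf 1_{\cN}/\beta\|^2$, and
$\|\mathbf 1_{\cN}/\beta\|^2=1/\beta\le N^6$.
\end{proof}

\lead{Low degrees depend only on small submatchings.}
For a matching $T$ with $j$ edges, put
$\varepsilon_T:=\Pr_{M\in\cN}[T\subseteq M]-\pi_j$.

\begin{lemma}\label{lem:marg}
For $1\le j\le25$ we have $\sum_{|T|=j}\varepsilon_T^2=O(N^{-1/4}\log N)$.
\end{lemma}
\begin{proof}
Let $X(M)$ count the $j$-edge matchings $T\subseteq M$ with $\varepsilon_T>0$.
Since $\sum_{|T|=j}\varepsilon_T=0$,
\[
  \sum_{|T|=j}|\varepsilon_T|=2\bigl(\EE_{\cN}X-\EE X\bigr).
\]
We have $0\le X\le N^j$, and exchanging two edges changes $X$ by at most
$2N^{j-1}$. Apply \eqref{eq:conc} with $\lambda:=N^{j-1/2}\log N$. The fraction
of $\cN$ on which $X\ge\EE X+\lambda$ is at most
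$2N^6\exp(-\frac14\log^2N)\le1/N$. Thus
$\sum_{|T|=j}|\varepsilon_T|=O(N^{j-1/2}\log N)$. By \eqref{eq:spread}, each
$|\varepsilon_T|$ is $O(N^{1/4-j})$. Multiplying the two bounds proves the
lemma.
\end{proof}

\begin{lemma}\label{lem:low}
For $1\le d\le50$ we have
$\Pr_U\bigl[|\psi_d(U)|\ge\frac1{100}\bigr]=O(N^{-19})$.
\end{lemma}
\begin{proof}
Write $h:=\psi_d=\sum_{|S|=d}c_Sx_S$, with coefficients satisfying
\eqref{eq:harm}. We use two claims.

\smallskip\noindent\emph{Claim (a).} $\|h\|^2=(4^{-d}+o(1))\,|c|^2$.

\smallskip\noindent\emph{Claim (b).} If $d$ is odd, then $A^*h=0$. If $d=2j$,
then there is a number $\gamma$ with $|\gamma|\le2^j$ such that
\[
  (A^*h)(M)=\gamma\sum_{T\subseteq M,\ |T|=j}c_{V(T)}\qquad\text{for all }M .
\]

Let us deduce the lemma from them. As $\EE A^*h=\EE h=0$,
\[
  \|h\|^2=\langle\psi,h\rangle=\EE_{\cN}A^*h-\EE A^*h .
\]
For odd $d$, this shows $h=0$. For $d=2j$, the right-hand side equals
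$\gamma\sum_{|T|=j}c_{V(T)}\varepsilon_T$. Each $d$-set is $V(T)$ for only
$O(1)$ matchings $T$. So Claim~(a), the Cauchy--Schwarz inequality and
Lemma~\ref{lem:marg} give
\[
  |c|^2=O\Bigl(\sum_{|T|=j}\varepsilon_T^2\Bigr)\le N^{-1/5}.
\]

By \eqref{eq:harm}, the polynomial $h$ satisfies
$\sum_i\partial h/\partial x_i=0$. It is therefore unchanged when $\frac12$ is
subtracted from every variable. With $z_i:=2x_i-1$, this means
$h=2^{-d}\sum_Sc_Sz_S$. Now \eqref{eq:bonami} with $q=200$ and Markov's
inequality show that $|h|\ge\frac1{100}$ has probability $O(N^{-20})$ on the
cube. The lemma follows from \eqref{eq:cube}.

Both claims rest on Newton's formula. A function $f$ on $\{0,\dots,D\}$
satisfies
\[
  f(u)=\sum_{i=0}^D\binom ui\Delta_if,
  \qquad\text{where }\Delta_if:=\sum_{l=0}^i(-1)^{i-l}\binom il f(l).
\]

\smallskip\noindent\emph{Proof of Claim (a).}
Let $f(u)$ be the probability that $U$ contains $2d-u$ given vertices. Then
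\[
  \|h\|^2=\sum_{S,S'}c_Sc_{S'}f(|S\cap S'|)
  =\sum_{i=0}^d\Delta_if\sum_{|W|=i}\Bigl(\sum_{S\supseteq W}c_S\Bigr)^2
  =(\Delta_df)\,|c|^2,
\]
by \eqref{eq:harm}. Since $f(u)=2^{u-2d}+o(1)$, we have
$\Delta_df=4^{-d}+o(1)$.

\smallskip\noindent\emph{Proof of Claim (b).}
For a $d$-set $S$, let $u_M(S)$ be the number of edges of $M$ inside $S$. By
symmetry, $\Pr[S\subseteq U\mid M]=f(u_M(S))$ for a single function
$f\colon\{0,\dots,\lfloor d/2\rfloor\}\to[0,1]$. Therefore
\[
  (A^*h)(M)=\sum_Sc_Sf(u_M(S))
  =\sum_{i\le d/2}\Delta_if\sum_{T\subseteq M,\ |T|=i}\ \sum_{S\supseteq V(T)}c_S .
\]
By \eqref{eq:harm}, the innermost sum vanishes unless $2i=d$. For $d=2j$, take
$\gamma:=\Delta_jf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
By Lemma~\ref{lem:high} and Markov's inequality,
$|\sum_{d>50}\psi_d|<\frac12$ outside a set of density $O(N^{-17})$. By
Lemma~\ref{lem:low}, $|\sum_{d=1}^{50}\psi_d|<\frac12$ outside a set of density
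$O(N^{-19})$. Everywhere else $\psi>0$, because $\psi_0=1$.
\end{proof}

\section{Conclusion}

Two questions remain. The first is the original one of Friesen and Theis. By
Theorem~\ref{thm:main}, no rectangle covering can improve the order of the upper
bound $O(n^4)$ on fooling sets of $P_n$. A negative answer would therefore need
an argument specific to ordinary fooling sets.

\begin{question}
What is the order of magnitude of the largest ordinary fooling set in the slack
matrix of $P_n$?
\end{question}

The second concerns the constant. Theorem~\ref{thm:rect} is asymptotically sharp
for $\Phi$, but $\Phi$ uses only sets of one size, and a covering has to serve
all sizes at once.

\begin{question}
Does $\rc(P_n)/n^4$ converge, and if so, to which number in $[1/54,\,1/16]$?
\end{question}

\end{document}
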